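\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}

\begin{document}

\title{Lifting representations of three-manifold groups}
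\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far a representation of the fundamental group of a compact orientable three-manifold can be lifted out of characteristic $p$. We show that it always lifts to an Artinian local ring in which $p$ is nonzero and the $p$th power of the maximal ideal is zero. For $p=2$ this is a recent theorem of Scavia. The exponent is optimal for every $p$. Indeed, the ring of integers of a totally ramified extension of $\Q_p$ is the universal deformation ring of such a representation exactly when the extension has degree at most $p-2$ or is $\Q_p(\zeta_p)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines, for every prime $p$, how much ramification is needed to lift a representation of an orientable three-manifold group from characteristic $p$ to a ring in which $p\neq0$.

Let $k$ be a perfect field of characteristic $p$. The lifting problem for a group $\Gamma$ asks whether every $\rho\colon\Gamma\to\GL_n(k)$ lifts to the ring $W_2(k)$ of Witt vectors of length two. It arose in the study of Galois representations, and was considered for general groups by Khare and Larsen \cite{KL}. Merkurjev and Scavia \cite{MS} showed that the answer can be negative for absolute Galois groups. Khare and Larsen also single out the worst possible failure, in which $p=0$ in \emph{every} ring to which $\rho$ lifts. The standard representation of $\SL_5(\F_p)$ is an example.

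Fundamental groups of low-dimensional manifolds behave better. Conti, Demarche, and Florence \cite{CDF} showed that every representation over $\F_p$ of a closed orientable surface group lifts to $\Z/p^2$. Scavia \cite[Corollary 4.4]{Sca} recently showed that representations of closed three-manifold groups lift to $W_2(k)$ when $p=2$. That statement does not extend to all primes: it already fails for the Poincar\'e sphere when $p=5$ (Example~\ref{e:poincare}). We know of no earlier general lifting theorem for three-manifolds at an odd prime. The universality theorem of Kapovich and Millson \cite{KM} for representation schemes over $\Q$ might suggest that there is none.

We show that there is one. It is phrased in terms of the following notion.

\begin{definition}
A representation $\rho\colon\Gamma\to\GL_n(k)$ \emph{lifts with ramification at most $e$} if it lifts to an Artinian local $W(k)$-algebra $(B,\m_B)$ with residue field $k$ in which $\m_B^{e+1}=0$ and $p\neq0$.
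\end{definition}

The model for $B$ is $\mathcal O/\pi^{e+1}$, where $\mathcal O$ is a discrete valuation ring with uniformizer $\pi$ and absolute ramification index $e$. If $(R,\m)$ is the deformation ring of $\rho$, the condition says that $p\notin\m^{e+1}$. For $e=1$ it says that $\rho$ lifts to $W_2(k)$.

\begin{theorem}\label{t:main}
Let $\Gamma$ be the fundamental group of a compact orientable three-manifold, and let $k$ be a perfect field of characteristic $p$.
\begin{enumerate}
\item\label{i:lift} Every $\rho\colon\Gamma\to\GL_n(k)$ lifts with ramification at most $p-1$ (Theorem~\ref{t:lift}).
\item\label{i:witt} If the deformation ring of $\rho$ in characteristic $p$ has no relations of order less than $p$, then $\rho$ lifts to $W_2(k)$. In particular this holds when that ring is smooth (Corollary~\ref{c:witt}).
\item\label{i:scheme} No local ring of the $\Z$-scheme $\Hom(\Gamma,\GL_n)$ is an $\F_p$-algebra. The same is true of $\Hom(\Gamma,\SL_n)$ when $p\nmid n$ (Corollary~\ref{c:scheme}).
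\end{enumerate}
\end{theorem}

Part~\ref{i:lift} is Scavia's theorem when $p=2$. Part~\ref{i:scheme} shows that no universality theorem over $\Z$ holds for orientable three-manifolds. For odd $p$ orientability cannot be dropped; see Remark~\ref{r:nonorientable}.

The bound $p-1$ is attained for every $p$. This follows from our second result, which is a complete classification.

\begin{theorem}\label{t:dvr}
Let $\mathcal O$ be the ring of integers of a totally ramified extension of $\Q_p$ of degree $e$. The following are equivalent.
\begin{enumerate}
\item There is a closed orientable three-manifold $M$ and an absolutely irreducible representation $\pi_1(M)\to\GL_n(\F_p)$ whose universal deformation ring is $\mathcal O$.
\item Either $e\leq p-2$, or $\mathcal O\cong\Z_p[\zeta_p]$.
\end{enumerate}
\end{theorem}

For arbitrary profinite groups, by contrast, every complete Noetherian local ring with finite residue field is a universal deformation ring, as shown by Dorobisz \cite{Dor} and by Eardley and Manoharmayum \cite{EM}.

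As in \cite{Sca}, we use Poincar\'e duality to test the obstruction $\sigma$ to lifting modulo $p^2$ against classes $w\in H^1(\Gamma,\ad\rho)$. The main point is that $\tr(w\cup\sigma)$ vanishes, for any group, whenever $w$ is tangent to a deformation over $k[t]/(t^p)$. This condition is empty when $p=2$. We prove the vanishing by writing down a Steinberg symbol. We then show that if $p\in\m^p$, duality produces a vector field on the deformation space whose integral curve contradicts the vanishing. Theorem~\ref{t:dvr} combines the computation of $K_2(\mathcal O/\pi^m)$ by Dennis and Stein \cite{DS} with a surgery argument.

The paper is organized as follows. Section~\ref{s:background} collects what we need about deformations, duality, and $K_2$. Section~\ref{s:symbol} constructs the symbol and proves the vanishing theorem, and Theorem~\ref{t:main} is deduced in Section~\ref{s:lifting}. Section~\ref{s:surgery} builds three-manifolds with prescribed first cohomology, which are used in Section~\ref{s:dvr} to prove Theorem~\ref{t:dvr}.

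\medskip
\noindent{\bf Notation:} We write $W=W(k)$ and $W_2=W/p^2$, and $[x]$ for the Teichm\"uller lift of $x\in k$. We identify $k$ with $pW_2$ by $x\mapsto p[x]$. Manifolds are connected. The matrix units are $E_{ij}$, and $e_{ij}(a)=1+aE_{ij}$.

\section{Background on deformations and $K$-theory}\label{s:background}

\subsection{Deformation rings and obstructions}

Our reference is \cite{Maz}. Let $\Gamma$ be a group and let $\rho\colon\Gamma\to\GL_n(k)$. We write $\ad\rho$ for $\Mat_n(k)$ with the conjugation action. It is self-dual under the trace form.

Let $B'\to B$ be a surjection of local rings whose kernel $J$ has square zero. The obstruction to lifting a representation from $B$ to $B'$ lies in $H^2(\Gamma,\Mat_n(J))$. It is compatible with direct sums of representations, and with pullback and pushout of the extension. We write
\[
\sigma(\rho)\in H^2(\Gamma,\ad\rho)
\]
for the obstruction to lifting $\rho$ to $W_2$. It is zero when $n=1$, because the Teichm\"uller map is multiplicative. A lift $\rho_t$ of $\rho$ to $k[t]/(t^j)$, with $j\geq2$, is congruent to $(1+tw)\rho$ modulo $t^2$ for a cocycle $w$. We call $w\in H^1(\Gamma,\ad\rho)$ the \emph{tangent class} of $\rho_t$.

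Suppose that $\Gamma$ is finitely generated. Lifts of $\rho$ to complete Noetherian local $W$-algebras with residue field $k$ are then represented by the \emph{framed deformation ring}. If $\rho$ is absolutely irreducible, lifts up to conjugation are represented by the \emph{universal deformation ring}. This is a quotient of a power series ring over $W$ in $\dim H^1(\Gamma,\ad\rho)$ variables by at most $\dim H^2(\Gamma,\ad\rho)$ relations.

\begin{theorem}[\cite{Dor,EM}]\label{t:SL}
Let $A$ be a finite local ring with residue field $\F_p$, and let $N\geq5$. The universal deformation ring of the natural representation $\SL_N(A)\to\GL_N(\F_p)$ is $A$.
\end{theorem}

\subsection{Duality}

Let $M$ be a closed oriented three-manifold with fundamental group $\Gamma$, and let $V$ be a finite-dimensional representation of $\Gamma$ over $k$. Then $H^1(\Gamma,V)=H^1(M,V)$, and $H^2(\Gamma,V^*)$ injects into $H^2(M,V^*)$. Poincar\'e duality thus gives
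\begin{equation}\label{e:duality}
\text{for each nonzero }x\in H^2(\Gamma,V^*)\text{ there is }y\in H^1(\Gamma,V)\text{ with }\langle y\cup x,[M]\rangle\neq0.
\end{equation}

\subsection{The group $K_2$ of a local ring}

For a commutative local ring $B$ the Steinberg group $\St(B)$ is a central extension of $\SL(B)$ by $K_2(B)$. We use the following known facts.

\begin{theorem}\label{t:K2}
Let $B$ be a commutative local ring.
\begin{enumerate}
\item\label{k:pres} {\rm\cite{vdK}} If the residue field of $B$ is infinite, then $K_2(B)$ is the quotient of $B^\times\otimes B^\times$ by the elements $u\otimes(1-u)$ with $u$ and $1-u$ units. The class of $u\otimes v$ is the symbol $\{u,v\}$.
\item\label{k:comm} {\rm\cite[\S8]{Mil}} The commutator in $\St(B)$ of lifts of $\diag(u_i),\diag(v_i)\in\SL(B)$ is $\prod_i\{u_i,v_i\}$.
\item\label{k:H2} {\rm\cite[\S5]{Mil}, \cite{DS}} For $N\geq5$ we have $H_2(\SL_N(B),\Z)\cong K_2(B)$.
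\item\label{k:values} {\rm\cite{DS}} We have $K_2(\F_p[t]/(t^j))=0$ for all $j$. If $p$ is odd, then $K_2(\Z/p^2)=0$ and $K_2(\Z_p[\zeta_p]/(1-\zeta_p)^p)\cong\Z/p$.
\end{enumerate}
\end{theorem}

\section{A symbol and a vanishing theorem}\label{s:symbol}

In this section we prove the following statement, which holds for all groups.

\begin{theorem}\label{t:vanish}
Let $\Gamma$ be any group, and let $w$ be the tangent class of a lift of $\rho\colon\Gamma\to\GL_n(k)$ to $k[t]/(t^p)$. Then $\tr(w\cup\sigma(\rho))=0$ in $H^3(\Gamma,k)$.
\end{theorem}

The map $H^3(\Gamma,k)\to H^3(\Gamma,\overline k)$ is injective, so we assume throughout this section that $k$ is algebraically closed. Set
\[
A=k[t]/(t^p),\qquad\widetilde A=A\times_kW_2.
\]
The ring $\widetilde A$ is local, and it contains $W_2$ as the subring of pairs whose first entry is constant.

\subsection{The symbol}

Differentiation $u\mapsto u'$ is a derivation of $A$, and it induces a bijection $tA\to k[t]/(t^{p-1})$. For $u\in A^\times$ set
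\[
\log u=\sum_{j=1}^{p-1}\frac{(-1)^{j-1}}{j}\left(\frac{u}{u(0)}-1\right)^j\in tA.
\]
Since $(\log u)'\equiv u'/u$ modulo $t^{p-1}$, this is a homomorphism $A^\times\to tA$. Define
\[
\ell(u)=\frac{u'(0)}{u(0)},\qquad
\lambda(u,v)=\text{the coefficient of }t^{p-1}\text{ in }(\log u)\,\frac{v'}{v}.
\]
Every $a\in W_2^\times$ has a unique expression $a=[x](1+p[\delta(a)])$ with $x\in k^\times$ and $\delta(a)\in k$. The maps $\ell$ and $\delta$ are homomorphisms to $(k,+)$, and $\lambda$ is a homomorphism in each variable. We regard all three as functions of units of $\widetilde A$ through the two projections.

\begin{lemma}\label{l:symbol}
There is a homomorphism $c\colon K_2(\widetilde A)\to k$ with
\[
c\{u,v\}=\bigl(\ell(u)\delta(v)-\delta(u)\ell(v)\bigr)^p+\lambda(u,v).
\]
It vanishes on the image of $K_2(W_2)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:K2}\eqref{k:pres} we must check that the formula gives zero when $u+v=1$. Write the images of $u$ and $v$ in $A$ as $x+r$ and $y-r$, where $x,y\in k^\times$, $x+y=1$, and $r=r_1t+\cdots\in tA$. Set
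\[
S=\sum_{j=1}^{p-1}\frac1p\binom pj x^{p-j}y^j=\sum_{j=1}^{p-1}\frac{(-1)^{j-1}}{j}x^{p-j}y^j\in k.
\]
We have
\[
(\log u)\,\frac{v'}{v}=-\left(\sum_{j=1}^{p-1}\frac{(-1)^{j-1}r^j}{jx^j}\right)\left(\sum_{i\geq0}\frac{r^i}{y^{i+1}}\right)r'.
\]
For $i\leq p-2$ the element $r^ir'$ is a derivative, so its coefficient of $t^{p-1}$ is zero. In addition $r^{p-1}r'=r_1^pt^{p-1}$. Thus
\[
\lambda(u,v)=-\frac{r_1^pS}{(xy)^p}.
\]

The addition law of $W_2$ gives $[x]+[y]=1-p[S^{1/p}]$. The equation $u+v=1$ in $W_2$ therefore reads $(x\delta(u)+y\delta(v))^p=S$. Since $\ell(u)=r_1/x$ and $\ell(v)=-r_1/y$, we get
\[
\bigl(\ell(u)\delta(v)-\delta(u)\ell(v)\bigr)^p=\frac{r_1^p\,(x\delta(u)+y\delta(v))^p}{(xy)^p}=\frac{r_1^pS}{(xy)^p}.
\]
The two terms cancel. The last claim holds because $\ell$ and $\lambda$ vanish on constants.
\end{proof}

\begin{remark}
Up to sign, $S$ is the $1\frac12$-logarithm of Kontsevich \cite[Appendix]{EG}, and its expression in terms of $\lambda$ appears in the work of \"Unver \cite{Unv}. The shape of $\lambda$ goes back to Kummer's explicit reciprocity law.
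\end{remark}

\subsection{The central extension}

Fix $N\geq3$. Pushing $\St(\widetilde A)$ out along $c$ and restricting gives a central extension
\[
1\to k\to\widehat G\to\SL_N(\widetilde A)\to1.
\]
By the last claim of Lemma~\ref{l:symbol} it splits over $\SL_N(W_2)$. Let $U$ and $\g$ be the kernels of the projections of $\SL_N(\widetilde A)$ to $\SL_N(W_2)$ and to $\SL_N(A)$ respectively. We identify $U$ with the group of matrices $u=1+tu_1+\cdots$ in $\SL_N(A)$, and $\g\subseteq\SL_N(W_2)$ with the additive group $\mathfrak{sl}_N(k)$.

The subgroups $U$ and $\g$ commute. Taking commutators of lifts to $\widehat G$ thus gives a pairing $b\colon U\times\g\to k$. It is a homomorphism in each variable, and is invariant under conjugation by $\SL_N(k)$.

\begin{lemma}\label{l:commutator}
We have $b(u,X)=\tr(u_1X)^p$ for all $u\in U$ and $X\in\g$.
\end{lemma}

\begin{proof}
Let $\beta$ be the difference of the two sides, which is again an invariant pairing. By Gaussian elimination $U$ is generated by its diagonal elements and the $e_{ij}(a)$ with $a\in tA$. The group $\g$ is generated by its diagonal elements and the $xE_{ij}$ with $i\neq j$. We check that $\beta$ vanishes on pairs of generators.

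If both are diagonal, this follows from Theorem~\ref{t:K2}\eqref{k:comm} and the formula for $c$. For the pair $(e_{ij}(a),xE_{ij})$ the trace is zero, and the two matrices have commuting lifts to the Steinberg group.

Suppose next that exactly one generator is diagonal, or that the two belong to linearly independent roots. There is then a diagonal matrix in $\SL_N(k)$ that fixes one generator and scales the root subgroup of the other by some $\mu\neq1$. Since multiplication by $\mu-1$ is surjective on that root subgroup, invariance and additivity give $\beta=0$.

The remaining pair is $(e_{ij}(a),xE_{ji})$. Choose a diagonal $d\in U$ with $d_{ii}=1+a$ and $d_{jj}=1$. Conjugation by $e_{ij}(1)$ gives
\[
0=\beta(d,xE_{ji})=\beta\bigl(e_{ij}(-a)d,\ x(E_{ji}+E_{ii}-E_{jj}-E_{ij})\bigr).
\]
By the previous cases the right-hand side equals $-\beta(e_{ij}(a),xE_{ji})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:vanish}]
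Adding one-dimensional summands to the lift does not change $\tr(w\cup\sigma)$, as $\sigma$ vanishes for them. We may thus assume that the lift takes values in $G=\SL_N(A)$ with $N\geq3$. By naturality we may then assume that $\Gamma=G$. Write $g\in G$ as $ug_0$ with $u\in U$ and $g_0\in\SL_N(k)$. The tangent cocycle is $w(g)=u_1$, and $\sigma$ is the image of the class in $H^2(G,\g)$ of the extension $\SL_N(\widetilde A)\to G$.

Let $\widehat\g$ be the preimage of $\g$ in $\widehat G$. The splitting over $\SL_N(W_2)$ identifies $\widehat\g$ with $\g\times k$, compatibly with the action of $\SL_N(k)$. In particular $\widehat\g$ is abelian. By Lemma~\ref{l:commutator} the group $G=\widehat G/\widehat\g$ acts on it by
\[
g\cdot(X,z)=\bigl(g_0Xg_0^{-1},\ z+\tr(w(g)\,g_0Xg_0^{-1})^p\bigr).
\]
The connecting map $H^2(G,\g)\to H^3(G,k)$ of $0\to k\to\widehat\g\to\g\to0$ therefore sends $\sigma$ to the class of the cocycle
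\[
(g,h,l)\mapsto\tr\bigl(w(g)\,g_0\,\sigma(h,l)\,g_0^{-1}\bigr)^p.
\]
This class is zero, because $\sigma$ comes from the class of $\widehat G$ in $H^2(G,\widehat\g)$. As $z\mapsto z^p$ is an additive automorphism of $k$, we conclude that $\tr(w\cup\sigma)=0$.
\end{proof}

\section{Lifting with bounded ramification}\label{s:lifting}

In this section we prove Theorem~\ref{t:main}. Let $\Gamma$ be finitely generated, and let $(R,\m)$ be the framed deformation ring of $\rho\colon\Gamma\to\GL_n(k)$. Set
\[
Q=R/(p,\m^{p-1}),\qquad Q^*=\Hom_k(Q,k).
\]
The group $\Gamma$ acts on $\Mat_n(Q)$ and $\Mat_n(Q^*)$ by conjugation through the universal lift. These two finite-dimensional representations are dual under the trace form. Let $\iota\colon k\to Q^*$ be the injection dual to $Q\to k$.

\subsection{Two lemmas on deformation rings}

\begin{lemma}\label{l:nonzero}
If $p\in\m^p$, then $\iota_*\sigma(\rho)\neq0$ in $H^2(\Gamma,\Mat_n(Q^*))$.
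\end{lemma}

\begin{proof}
The ring $R\times_kW_2$ is an extension of $R$ by $k$, whose kernel is generated by $(0,p)$. Let $R'$ be its pushout along $\iota$, which is a square-zero extension of $R$ by $Q^*$. The obstruction to lifting the universal representation to $R'$ is $\iota_*\sigma(\rho)$.

Suppose that this class vanishes. The universal property then gives a section $s\colon R\to R'$ of $W$-algebras. For $r\in\m$ let $j(r)\in R'$ be the image of $(r,0)$, and set $D(r)=s(r)-j(r)\in Q^*$. Both $s$ and $j$ are additive and multiplicative. Hence $D$ is additive and $D(r_1r_2)=r_1D(r_2)+r_2D(r_1)$. It follows that $D(\m^p)\subseteq\m^{p-1}Q^*=0$. However $D(p)$ is the image of $(p,p)-(p,0)$, which is $\iota(1)\neq0$. Thus $p\notin\m^p$.
\end{proof}

The next lemma integrates a vector field for as long as the characteristic allows. The idea is that of $T^1$-lifting \cite{Ran}.

\begin{lemma}\label{l:integrate}
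Every class in the image of $H^1(\Gamma,\Mat_n(Q))\to H^1(\Gamma,\ad\rho)$ is the tangent class of a lift of $\rho$ to $k[t]/(t^p)$.
\end{lemma}

\begin{proof}
Let $\widetilde w$ be a cocycle with values in $\Mat_n(Q)$ and reduction $w$. Let $\rho_Q$ be the image of the universal lift over $Q$. Then $(1+\varepsilon\widetilde w)\rho_Q$ is a lift to $Q[\varepsilon]/(\varepsilon^2)$. Its classifying map has the form $r\mapsto\overline r+\varepsilon\,\partial r$ for a $W$-derivation $\partial\colon R\to Q$.

We construct compatible $W$-algebra maps $\gamma_j\colon R\to k[t]/(t^j)$ for $1\leq j\leq p$, starting with the residue map $\gamma_1$. If $j\leq p-1$ then $\gamma_j$ factors through $Q$, and $1,\dots,j$ are invertible in $k$. We can thus set
\[
\gamma_{j+1}(r)=\gamma_1(r)+\int_0^t\gamma_j(\partial r)\,dt\ \in k[t]/(t^{j+1}).
\]
This map is $W$-linear, and by induction it reduces to $\gamma_j$ modulo $t^j$. By the Leibniz rule the elements $\gamma_{j+1}(r_1r_2)$ and $\gamma_{j+1}(r_1)\gamma_{j+1}(r_2)$ have the same derivative modulo $t^j$. They also have the same constant term, so they are equal. Finally, $\gamma_2$ classifies $(1+tw)\rho$, so $\gamma_p$ classifies the required lift.
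\end{proof}

\subsection{The lifting theorem}

\begin{theorem}\label{t:lift}
Let $\Gamma$ be the fundamental group of a compact orientable three-manifold $M$. Then every $\rho\colon\Gamma\to\GL_n(k)$ lifts with ramification at most $p-1$.
\end{theorem}

\begin{proof}
If $M$ has boundary, then $\Gamma$ is a retract of the fundamental group of the double of $M$. We may therefore assume that $M$ is closed.

Suppose that $p\in\m^p$. By Lemma~\ref{l:nonzero} and \eqref{e:duality} there is $\widetilde w\in H^1(\Gamma,\Mat_n(Q))$ whose product with $\iota_*\sigma(\rho)$ is nonzero in $H^3(\Gamma,k)$. Since $\iota$ is dual to $Q\to k$, this product is $\tr(w\cup\sigma(\rho))$, where $w$ is the reduction of $\widetilde w$. By Lemma~\ref{l:integrate}, $w$ is the tangent class of a lift to $k[t]/(t^p)$. This contradicts Theorem~\ref{t:vanish}. Thus $p\neq0$ in $B=R/\m^p$, and $\rho$ lifts to $B$.
\end{proof}

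The proof uses only \eqref{e:duality}, so it also applies to orientable Poincar\'e duality groups of dimension three.

\begin{corollary}\label{c:witt}
In the setting of Theorem~\ref{t:lift}, suppose that $R/p\cong k[[x_1,\dots,x_d]]/I$ with $I\subseteq(x_1,\dots,x_d)^p$. Then $\rho$ lifts to $W_2$.
\end{corollary}

\begin{proof}
Lift the presentation to $R=W[[x_1,\dots,x_d]]/J$. Each $f\in J$ has the form $pu+h$ with $h\in(x_1,\dots,x_d)^p$. The series $u$ is not a unit, as otherwise $p\in\m^p$. Thus $f(0)\in p^2W$, and sending each $x_i$ to zero defines a map $R\to W_2$.
\end{proof}

\begin{corollary}\label{c:scheme}
In the setting of Theorem~\ref{t:lift}, $p$ is nonzero in every local ring of the $\Z$-scheme $\Hom(\Gamma,\GL_n)$. The same holds for $\Hom(\Gamma,\SL_n)$ if $p\nmid n$.
\end{corollary}

\begin{proof}
If $p$ vanished in some local ring, it would vanish on an open set, and so in the local ring at a closed point. That point is a representation over a finite field, all of whose lifts would have $p=0$. This contradicts Theorem~\ref{t:lift}. If $p\nmid n$, the group $1+\m_B$ is uniquely divisible by $n$. Any lift of a representation with trivial determinant can then be twisted to have trivial determinant.
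\end{proof}

\begin{example}\label{e:poincare}
The Poincar\'e sphere has fundamental group $\SL_2(\F_5)$. Its standard representation does not lift to $\Z/25$, since every lift of $e_{12}(1)$ has order $25$. The usual two-dimensional representation of the binary icosahedral group gives a lift to $\Z_5[\sqrt5]$, so here ramification two is both necessary and sufficient.
\end{example}

\begin{remark}\label{r:nonorientable}
For odd $p$, Theorem~\ref{t:lift} fails for compact nonorientable manifolds. The following construction uses involutions in the same way as \cite{PP,KM}. Let $Y$ be the quotient of $T^2\times[-1,1]$ by $(x,s)\mapsto(-x,-s)$, after removing small balls around the four fixed points. One boundary component of $Y$ is a torus, and $\pi_1(Y)=\Z^2\rtimes\Z/2$ is generated by involutions.

Represent the relators of a finitely presented group $\Delta$ by a link in a connected sum of copies of $S^1\times S^2$, and glue a copy of $Y$ to each boundary torus of the link exterior. The fundamental group of the result surjects onto $\Delta$, with kernel generated by involutions. The kernel of $\GL_n(B)\to\GL_n(k)$ has no involutions. Hence every lift of a representation pulled back from $\Delta$ again factors through $\Delta$. For $\Delta=\SL_5(\F_p)$ all lifts of the standard representation have $p=0$, by Theorem~\ref{t:SL}.
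\end{remark}

\section{Three-manifolds with prescribed cohomology}\label{s:surgery}

From now on $k=\F_p$. In this section $p$ is odd and $N\geq\max(5,p)$ is prime to $p$. For $e\geq1$ set
\[
A_e=\F_p[t]/(t^e),\qquad G_e=\SL_N(A_e).
\]
We regard $G_1$ as a subgroup of $G_e$. The adjoint representation $\Mat_N(\F_p)$ of $G_e$ is the sum of $V_0=\F_p$ and $V_1=\mathfrak{sl}_N(\F_p)$. Both are absolutely irreducible and self-dual.

Existence results of the following kind were proved in much greater generality by Sawin and Wood \cite{SW}, using random Heegaard splittings. We give a direct proof of the case we need.

\begin{proposition}\label{p:surgery}
For each $z\in H_3(G_e,\Z)$ there is a closed oriented three-manifold $M$ and a surjection $f\colon\pi_1(M)\to G_e$ such that
\begin{enumerate}
\item\label{s:class} $f_*[M]-z$ lies in the image of $H_3(G_1,\Z)$, and
\item $f^*\colon H^1(G_e,V_i)\to H^1(M,V_i)$ is an isomorphism for $i=0,1$.
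\end{enumerate}
\end{proposition}

\begin{proof}
Every integral homology class of degree three is represented by a closed oriented manifold. After taking a connected sum with copies of $S^1\times S^2$ we get a pair $(M,f)$ with $f$ surjective and $f_*[M]=z$. For any pair with $f$ surjective the map $f^*$ is injective on $H^1$, and its cokernel has dimension
\[
d_i=\dim Z^1(\pi_1(M),V_i)-\dim Z^1(G_e,V_i).
\]
Set $D=\dim V_1$. We first arrange that $d_1=Dd_0$, and then lower both numbers to zero.

Consider the connected sum of $M$ with a lens space whose fundamental group $C$ is embedded in $G_1$. This preserves condition \eqref{s:class} and adds $\dim Z^1(C,V_i)$ to $d_i$. If $C$ is generated by $\diag(-1,-1,1,\dots,1)$, then $(d_0,d_1)$ increases by $(0,4(N-2))$.

Now let $C$ have order $p$ and be generated by $g=1+\nu$, where $\nu$ is nilpotent with one Jordan block of size $m=(p+1)/2$ and all others of size one. Then $Z^1(C,V)$ is the kernel of $(g-1)^{p-1}$ on $V$. On $\Mat_N(\F_p)$ this operator is, up to an invertible factor,
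\[
X\mapsto\sum_{j=0}^{p-1}\nu^jX\nu^{p-1-j}=\nu^{m-1}X\nu^{m-1}.
\]
It has rank one and kills the scalars, so $(d_0,d_1)$ increases by $(1,D-1)$. The two operations change $d_1-Dd_0$ by $4(N-2)$ and by $-1$. We may thus assume that $d_1=Dd_0$.

Suppose that $d_0>0$, and let $K=\ker f$. By inflation and restriction, the cokernel of $f^*$ embeds in the space of equivariant homomorphisms $K\to V_i$. Choose one class in $H^1(M,V_0)$ and $D$ classes in $H^1(M,V_1)$ that are independent in these cokernels. The resulting map $K\to V_0\oplus V_1^D$ is surjective. Otherwise, by semisimplicity, its image would be killed by a nonzero equivariant map to $V_0$ or $V_1$, and Schur's lemma would give a linear relation among the chosen classes. There is therefore $\gamma\in K$ for which evaluation at $\gamma$ maps $H^1(M,V_i)$ onto $V_i$ for $i=0,1$.

Represent $\gamma$ by a knot with exterior $X$, meridian $\mu$, and a longitude $l$. Let $M'$ be the filling of $X$ along $l$. The map $f$ extends over the trace of this surgery. It thus induces a surjection $\pi_1(M')\to G_e$ with the same image of the fundamental class.

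The local system $V=V_i$ is trivial on $\partial X$, so evaluation on $\mu$ and $l$ identifies $H^1(\partial X,V)$ with $V\oplus V$. By Poincar\'e--Lefschetz duality the image of $H^1(X,V)$ has dimension $\dim V$. The classes coming from $M$ already map onto $0\oplus V$. Hence every class on $X$ vanishes on $\mu$, and $H^1(X,V)=H^1(M,V)$. The space $H^1(M',V)$ consists of the classes on $X$ that vanish on $l$, so it has codimension $\dim V$. The surgery thus lowers $(d_0,d_1)$ by $(1,D)$, and repeating it finishes the proof.
\end{proof}

\section{Discrete valuation rings as deformation rings}\label{s:dvr}

We now prove Theorem~\ref{t:dvr}, keeping the notation of Section~\ref{s:surgery}.

\subsection{Two characteristic numbers}

Let $p$ be odd and $2\leq e\leq p-1$. For $a\in\F_p^\times$ set
\[
\mathcal O_{e,a}=\Z_p[t]/(t^e+[a]p).
\]
These are the rings of integers of all totally ramified extensions of $\Q_p$ of degree $e$, and $\mathcal O_{p-1,1}\cong\Z_p[\zeta_p]$.

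Let $\rho_t$ be a representation over $A_e$ with reduction $\rho$ and tangent class $w$. Write $\sigma=\sigma(\rho)$, and let $\tau\in H^2(\Gamma,\ad\rho)$ be the obstruction to lifting $\rho_t$ to $A_{e+1}$. The kernel of $\Z_p[t]/(p^2,pt,t^{e+1})\to A_e$ has basis $p,t^e$ over $\F_p$, and the obstruction for this extension is $p\sigma+t^e\tau$. Taking a pushout, we see that
\begin{equation}\label{e:obstruction}
\text{the obstruction to lifting }\rho_t\text{ to }\mathcal O_{e,a}/(t^{e+1})\text{ is }\sigma-a\tau.
\end{equation}
Applying these definitions to the natural representation of $G_e$ gives a homomorphism
\[
\Phi_e\colon H_3(G_e,\Z)\to\F_p^2,\qquad z\mapsto\bigl(\langle\tr(w\cup\sigma),z\rangle,\ \langle\tr(w\cup\tau),z\rangle\bigr).
\]
It vanishes on the image of $H_3(G_1,\Z)$, because $w$ vanishes on $G_1$.

\begin{proposition}\label{p:image}
The image of $\Phi_{p-1}$ is the line spanned by $(1,1)$. For $2\leq e\leq p-2$ the map $\Phi_e$ is surjective.
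\end{proposition}

\begin{proof}
By Theorem~\ref{t:SL} the space $H^1(G_e,V_0\oplus V_1)$ is one-dimensional, so it is spanned by $w$. Pairing with $w$ therefore identifies $H_1(G_e,V_1)$ with $\F_p$.

Let $B$ be $A_{e+1}$ or $\mathcal O_{e,a}/(t^{e+1})$, and consider the homology spectral sequence of
\[
1\to V_1\to\SL_N(B)\to G_e\to1.
\]
The differential $d^2\colon H_3(G_e,\Z)\to H_1(G_e,V_1)$ is, up to sign, cap product with the class of the extension. By Theorem~\ref{t:K2} we have $H_2(G_e,\Z)=0$ and $H_2(\SL_N(B),\Z)=K_2(B)$. This gives an exact sequence
\begin{equation}\label{e:sequence}
H_2(V_1,\Z)\to K_2(B)\to\operatorname{coker}d^2\to0.
\end{equation}

For $B=A_{e+1}$ we have $K_2(B)=0$, so $d^2$ is surjective. The second coordinate of $\Phi_e$ is thus not identically zero.

Next take $e=p-1$ and $B=\mathcal O_{p-1,1}/(t^p)$, so that $K_2(B)\neq0$. The kernel of $B\to A_e$ is generated by $p$, so the inclusion of $V_1$ factors through $\SL_N(\Z/p^2)$. Since $K_2(\Z/p^2)=0$, the first map of \eqref{e:sequence} is zero. Hence $d^2$ is not surjective, and so it is zero. By \eqref{e:obstruction} the two coordinates of $\Phi_{p-1}$ agree. This proves the first claim.

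Finally, let $e\leq p-2$. Choose a class on which $\Phi_{p-1}$ equals $(1,1)$, and push it forward to $G_e$. The first coordinate is unchanged. The second becomes zero, as $G_{p-1}\to G_e$ factors through $G_{e+1}$. The image of $\Phi_e$ thus contains $(1,0)$, as well as a vector with nonzero second coordinate.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{t:dvr}]
The ring $\Z_p$ is the deformation ring of the trivial character of $\pi_1(S^3)$, and it satisfies the second condition for every $p$. If $\mathcal O$ occurs then $e\leq p-1$ by Theorem~\ref{t:lift}. We may therefore assume that $p$ is odd and $\mathcal O=\mathcal O_{e,a}$ with $2\leq e\leq p-1$.

Suppose first that $\mathcal O_{p-1,a}$ is the universal deformation ring of $\rho\colon\pi_1(M)\to\GL_n(\F_p)$. We show that $a=1$. Reducing the universal deformation modulo $p$ gives $\rho_t$ over $A_{p-1}$, whose tangent class $w$ spans $H^1(M,\ad\rho)$. We have $\sigma=a\tau$ by \eqref{e:obstruction}. There is no homomorphism $\mathcal O\to\Z/p^2$, so $\sigma\neq0$. By \eqref{e:duality} the number $y=\langle\tr(w\cup\tau),[M]\rangle$ is then nonzero.

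The sum of $\rho_t$, its dual, and a trivial representation is a map $f\colon\pi_1(M)\to G_{p-1}$ for a suitable $N$. Passing to the dual acts on $w,\sigma,\tau$ by $X\mapsto-X^{T}$, which preserves the trace form. Thus $\Phi_{p-1}(f_*[M])=(2ay,2y)$, and Proposition~\ref{p:image} gives $a=1$.

Conversely, suppose that $e\leq p-2$ or $a=1$. By Proposition~\ref{p:image} there is $z$ with $\Phi_e(z)=(a,1)$. Let $(M,f)$ be given by Proposition~\ref{p:surgery}, so that $\Phi_e(f_*[M])=(a,1)$. Regard $f$ as a representation $\rho_t$ over $A_e$. Its reduction $\rho$ is absolutely irreducible, and $H^1(M,\ad\rho)$ is spanned by $w$. By \eqref{e:duality} the space $H^2(\pi_1(M),\ad\rho)$ has dimension at most one, and $\sigma-a\tau=0$ while $\tau\neq0$. Thus $\rho_t$ lifts to $\mathcal O_{e,a}/(t^{e+1})$ but not to $A_{e+1}$.

The universal deformation ring of $\rho$ has the form $\Z_p[[T]]/(g)$. Its map to $\mathcal O_{e,a}/(t^{e+1})$ is surjective because $w\neq0$, and we choose the variable $T$ so that it maps to $t$. Then
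\[
g=\alpha\,(T^e+[a]p)+\beta\,T^{e+1}\qquad\text{for some }\alpha,\beta\in\Z_p[[T]].
\]
If $\alpha$ were not a unit, then $g$ would lie in $(p,T^{e+1})$ and $\rho_t$ would lift to $A_{e+1}$. So $\alpha$ is a unit. As $e$ is prime to $p$, we can change variables to $T_1=T(1+\alpha^{-1}\beta T)^{1/e}$. This gives $(g)=(T_1^e+[a]p)$, so the universal deformation ring is $\mathcal O_{e,a}$.
\end{proof}

In $\Z_p[\zeta_p]$ the prime $p$ lies in the $(p-1)$st power of the maximal ideal. The bound in Theorem~\ref{t:main}\eqref{i:lift} is therefore optimal for every $p$. In particular, for each odd $p$ some representation of a closed orientable three-manifold group does not lift modulo $p^2$.

Theorem~\ref{t:main} does not produce lifts to characteristic zero, and it leaves open how high a power of $p$ must survive.

\begin{question}
Which powers of $p$ occur as the characteristic of the deformation ring of a representation of a closed orientable three-manifold group? Theorem~\ref{t:main} excludes $p$ itself.
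\end{question}

\end{document}
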